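\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\newtheorem*{question}{Question}

\DeclareMathOperator{\rk}{rk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}

\title{Nonsplit links of small knot Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the knot Floer homology of a nonsplit link of $l\geq 2$ components has rank at least $4(2+\sqrt2)^{l-2}$. Connected sums of Hopf links have rank $4^{l-1}$, and we show that this is the exact minimum for $l\le 6$. The proofs use twisted coefficients to sharpen the rank inequality between a link and its sublinks.
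\end{abstract}

\maketitle

\section{Introduction}
The total rank of knot Floer homology \cite{OS04,Ras} forgets all gradings, yet it determines the simplest links. Write $\rk L$ for the dimension of $\widehat{HFK}(L)$ over $\FF=\ZZ/2$. A link of $l$ components has $\rk L\geq 2^{l-1}$ \cite{OS08a}, with equality only for the unlink \cite{Ni}. Kim \cite{Kim} showed that the next value is $2^l$, attained only by the split union of a Hopf link and an unlink. Binns and Dey \cite{BD} classified the links of rank at most eight.

For $l\geq3$ these extremal links are all split. Since $\rk(L_1\sqcup L_2)=2\rk L_1\cdot\rk L_2$, the basic problem, raised in \cite[Section 6]{Kim}, is to find the smallest rank of a \emph{nonsplit} link. The natural candidates are the connected sums of $l-1$ Hopf links. They have rank $4^{l-1}$, and they are the nonsplit links of smallest Khovanov homology \cite{XZ}. The results above do not show that the minimum grows at any exponential rate greater than $2$. We show that the rate is at least $2+\sqrt2\approx3.41$.

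\begin{Thm}\label{thm:main}
Every nonsplit link $L\subset S^3$ of $l\geq2$ components satisfies
\[\rk L\geq 4\,(2+\sqrt2)^{l-2}.\]
\end{Thm}

\begin{Thm}\label{thm:sharp}
For $2\le l\leq 6$, the smallest rank of a nonsplit link of $l$ components is exactly $4^{l-1}$. The bound $\rk L\geq4^{l-1}$ also holds, for every $l$, when $L$ is nonsplit and its pairwise linking numbers are all equal, for instance all zero.
\end{Thm}

\begin{Cor}\label{cor:chain}
A nonsplit link of three components has rank $16$ if and only if it is the connected sum of two Hopf links.
\end{Cor}

\begin{rmk*}
We expect $\rk L\geq4^{l-1}$ for every nonsplit link, but we do not prove this for $l\geq7$. It is elementary when $\det L\neq0$: the Euler characteristic gives $\rk L\geq2^{l-1}\det L$, and $2^{l-1}$ divides $\det L$. The content of Theorems \ref{thm:main} and \ref{thm:sharp} therefore lies in links of determinant zero, whose Alexander polynomial may vanish identically.
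\end{rmk*}

The main tool is link Floer homology with generic twisted coefficients. Its dimension is at most $\rk L$ and has the form $2^l\,r(L)$ for an integer $r(L)$, which is positive when $L$ is nonsplit. This number appears as a correction term in the usual inequality $\rk L\geq2\rk(L\setminus K)$.

\begin{Thm}\label{thm:defect}
If $K$ is a component of a nonsplit link $L$ of $l\geq2$ components, then
\[\rk L\geq 2\rk(L\setminus K)+2^{l-1}r(L).\]
\end{Thm}

\begin{Thm}\label{thm:generic}
Let $L$ be a nonsplit link of $l\geq 2$ components, and let $v$ be the number of components $K$ for which $L\setminus K$ is split. Then $r(L)\geq2^{(l+v)/2-1}$.
\end{Thm}

Kim asked when $\rk L=2\rk(L\setminus K)$. This happens only when $K$ is a split unknot, by work of Binns \cite{Bin}, which follows the instanton result of Li, Xie and Zhang \cite{LXZ}. Theorems \ref{thm:defect} and \ref{thm:generic} show that for a nonsplit link the two sides differ by at least $2^{3l/2-2}$.

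To prove Theorem \ref{thm:main} we iterate a twisted form of Theorem \ref{thm:defect}. Each component is either deleted, which contributes a factor $2$, or twisted, which contributes a factor $\sqrt2$. The two contributions add.

Several ingredients come from elsewhere. Twisted coefficients were used to detect split links in \cite{Kim}, and generic ones appear in \cite{BL}. Clifford algebras of basepoint actions appear in \cite{LC}. The group behind $r(L)$ is analogous to Wang's monopole Floer homology of manifolds with toral boundary \cite{Wang}. Lemma \ref{lm:axes} was suggested by the immersed curves of \cite{HRW}. Bounding rank by repeatedly passing to two opposite faces of a polytope is an idea of Juh\'asz \cite{J10}, and Proposition \ref{prop:fill} is in the spirit of Gabai's work on Dehn filling \cite{G87}.

Section 2 collects background. Section 3 defines $r(L)$ and proves Theorem \ref{thm:defect}. Section 4 studies the faces of the Floer polytope and proves Theorem \ref{thm:generic}. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Section 5, and Corollary \ref{cor:chain} in Section 6.

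\section{Preliminary}
\subsection{Twisted sutured Floer homology}
Let $M$ be a balanced sutured manifold \cite{J06}; we omit the sutures from the notation. Let $\kk$ be a field of characteristic $2$ and $\omega:H_2(M;\ZZ)\to\kk^\times$ a homomorphism. The periodic domains of a Heegaard diagram form a copy of $H_2(M;\ZZ)$, and they are a direct summand of the group of all domains. So $\omega$ extends to all domains, and weighting each holomorphic disk by $\omega$ defines $SFH(M;\omega)$.

We record relative $\mathrm{Spin}^c$ gradings as points of $H_1(M;\RR)$, up to an overall translation, and write Poincar\'e polynomials in symbols $t^h$. For $\xi\in H^1(M)=H_2(M,\partial M)$, the \emph{$\xi$-top part} of a graded vector space is the summand in those gradings of its support on which $\xi$ is largest.

The \emph{generic} $\omega$ is the inclusion of $H_2(M;\ZZ)$ in the fraction field of $\FF[H_2(M;\ZZ)]$. The rank of a matrix can only drop under specialization. Hence the generic $\omega$ minimizes $\dim SFH(M;\omega)$ in every grading.

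\begin{thm}[{\cite[Theorems 1.3 and 1.4]{J08}}]\label{thm:dec}
Let $M$ be strongly balanced, and let $M'$ be its decomposition along a surface $S$ without closed components. Suppose that, in each component of $R_\pm$, the closed curves of $\partial S$ are parallel, coherently oriented and nonzero in homology. Then there is a number $c(S)$ with the following properties, for every $\omega$.
\begin{enumerate}
\item $SFH(M;\omega)$ vanishes in the gradings $h$ with $[S](h)>c(S)$.
\item Its summand with $[S](h)=c(S)$ is isomorphic to $SFH(M';\omega)$, compatibly with the map $H_1(M')\to H_1(M)$.
\end{enumerate}
Moreover, $SFH(M;\omega)\neq0$ for every taut $M$ and every $\omega$.
\end{thm}

Juh\'asz's proof matches generators and holomorphic disks in a diagram that has no generators above the level $c(S)$, so it applies to any $\omega$. The twisted version is recorded in \cite[Proposition 4.14]{AL}.

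For a product annulus $S$ as in the theorem we have $c(-S)=-c(S)$, so $SFH(M';\omega)\cong SFH(M;\omega)$. A solid torus with four longitudinal sutures has Poincar\'e polynomial $1+t^f$, where $f$ is its core \cite{J10}. Splitting off such a solid torus shows that adding two parallel sutures of slope $f$ to a boundary torus multiplies the Poincar\'e polynomial by $1+t^f$.

\begin{lm}\label{lm:sphere}
Let $M=M_1\#M_2$ be a connected sum of balanced sutured manifolds along a sphere $\mathbb S$. If $\omega(\mathbb S)\neq1$, then $SFH(M;\omega)=0$. If $\omega(\mathbb S)=1$, then $SFH(M;\omega)\cong SFH(M_1;\omega)\otimes SFH(M_2;\omega)\otimes\kk^2$.
\end{lm}
\begin{proof}
Use the diagram of \cite[Proposition 9.15]{J06}. The two extra curves around the neck bound two bigons, whose difference represents $\mathbb S$. So the complex is the tensor product of the complexes of $M_1$ and $M_2$ with the two-term complex $1+\omega(\mathbb S):\kk\to\kk$.
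\end{proof}

\subsection{Link manifolds}
Our induction involves Dehn filling, so we need a class of manifolds larger than that of link exteriors in $S^3$.

\begin{defi}
A \emph{link manifold} is a compact, connected, oriented, irreducible $3$-manifold $X$ whose boundary consists of $l\geq2$ tori $T_i$, and in which every closed surface, orientable or not, separates. Each $T_i$ carries two parallel sutures of some slope $\mu_i$.
\end{defi}

The separation condition is equivalent to $\dim H_1(X;\FF)=l$. It implies that $H_2(X;\ZZ)$ is generated by the $T_i$, with the single relation $\sum T_i=0$. The exterior of a nonsplit link $L$, with meridional sutures, is a link manifold. For any link $L$ we write $SFH(L;\omega)$ for the homology of its exterior. It has dimension $\rk L$ when $\omega$ is trivial.

Let $\Lambda_i\subset H_1(X;\RR)$ be the image of $H_1(T_i;\RR)$. The kernel of $H_1(\partial X)\to H_1(X)$ is Lagrangian over any field, so the $\Lambda_i$ span $H_1(X;\RR)\cong\RR^l$.

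Let $x$ be the Thurston norm \cite{Thu}. Let $P(X)\subset H_1(X;\RR)$ be the centrally symmetric polytope with support function $x/2$. Call a surface \emph{taut} if it is norm minimizing, has no closed or disk components, and meets each $T_i$ in coherently oriented essential curves. Every nonzero class has a taut representative, and decomposing along it gives a taut sutured manifold. An annulus in a taut surface joins two distinct tori, since otherwise it would close up to a one-sided Klein bottle.

\begin{thm}[\cite{OS08b,J08}]\label{thm:norm}
Let $X$ be a link manifold. For every $\omega$, the convex hull of the support of $SFH(X;\omega)$ is a translate of $P(X)+\sum_i[0,\mu_i]$. Decomposing along a taut surface $S$ gives the $[S]$-top part.
\end{thm}
This follows from Theorem \ref{thm:dec}, because $2c(S)=x([S])+\sum_i|[S](\mu_i)|$ for taut $S$ in the symmetric normalization \cite[Lemma 3.9]{J08}.

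\section{Basepoint actions and the rank inequality}
\subsection{The reduced group}
Let $X$ be a link manifold, or the exterior of any link of $l\geq2$ components. Choose an admissible Heegaard diagram with basepoints $w_i,z_i$ for the sutures on $T_i$. Count disks that cross the basepoints as well, with the additional weight $\prod U_i^{n_{w_i}}V_i^{n_{z_i}}$. By admissibility this defines an endomorphism $\partial$ of a finitely generated free module over $\kk[[U_1,V_1,\dots,U_l,V_l]]$.

Let $D_i^\alpha$ and $D_i^\beta$ be the components of the complements of the $\alpha$- and $\beta$-curves that contain $w_i$ and $z_i$. Since $l\geq2$, each contributes one boundary degeneration modulo $2$; see \cite[Theorem 5.5]{OS08a} and \cite[Lemma 2.1]{Zem}. Therefore
\begin{equation}\label{eq:curv}
\partial^2=\sum_i\kappa_i\,U_iV_i,\qquad \kappa_i=\omega(D_i^\alpha)+\omega(D_i^\beta).
\end{equation}
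The periodic domain $D_i^\alpha-D_i^\beta$ represents $\pm T_i$, so $\kappa_i$ is a unit multiple of $1+\omega(T_i)$.

The coefficients of $U_i$ and $V_i$ in $\partial$ induce maps $\Phi_i$ and $\Psi_i$ on $SFH(X;\omega)$, of degrees $-\mu_i$ and $\mu_i$ for a suitable orientation of $\mu_i$. The quadratic terms of \eqref{eq:curv} give
\begin{equation}\label{eq:cliff}
\Phi_i^2=\Psi_i^2=0,\qquad \Phi_i\Psi_i+\Psi_i\Phi_i=\kappa_i,
\end{equation}
and show that maps with different indices commute. For generic $\omega$ every $\kappa_i$ is nonzero, so these maps generate a tensor product of $l$ copies of the $2\times2$ matrix algebra. Put $R(X)=\bigcap_i\ker\Phi_i$. Then $SFH(X;\omega)$ is the direct sum of the $2^l$ copies of $R(X)$ obtained by applying products of distinct $\Psi_i$. Using the same symbol for a graded space and its Poincar\'e polynomial, we get
\begin{equation}\label{eq:factor}
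SFH(X;\omega)=R(X)\prod_i(1+t^{\mu_i})\qquad(\omega\text{ generic}).
\end{equation}

\begin{defi}
We set $r(X)=\dim R(X)$, and write $r(L)$ when $X$ is the exterior of $L$.
\end{defi}
Thus $\dim SFH(L;\omega)\geq2^lr(L)$ for every $\omega$. For a link manifold, Theorem \ref{thm:norm} and \eqref{eq:factor} show that the support of $R(X)$ has convex hull $P(X)$, up to translation. In particular $r(X)\geq1$.

\subsection{An inequality for matrix factorizations}
\begin{lm}\label{lm:axes}
Let $C$ be a finitely generated free module over $\kk[[s_1,s_2,s_3]]$, with an endomorphism satisfying $\partial^2=s_1s_2s_3$. Let $h_0$ be the dimension of the homology when all three variables are set to zero. Let $h_j$ be the dimension over $\kk((s_j))$ of the homology when $s_j$ is inverted and the other two variables are set to zero. Then
\[h_1+h_2+h_3\leq2h_0.\]
\end{lm}
\begin{proof}
Let $\mathfrak m$ be the maximal ideal. If $\partial a\notin\mathfrak mC$ for some $a$, then $a$ and $\partial a$ span a $\partial$-invariant free summand that is acyclic in all four specializations. After dividing out such summands we may assume that $\partial C\subset\mathfrak mC$, so that $C$ has rank $h_0$.

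Let $C_j$ be the complex over $\kk[[s_j]]$ obtained by setting the other two variables to zero. Let $\rho_j$ be the rank of its differential, so that $h_j=h_0-2\rho_j$. The cycles of $C_j$ form a direct summand of rank $h_0-\rho_j$. The saturation of the boundaries is a direct summand of rank $\rho_j$. Let $Z_j$ and $B_j$ be the images of these summands in $C/\mathfrak mC$. We claim that
\[Z_1\cap Z_2\cap Z_3\subset B_1+B_2+B_3.\]
Comparing dimensions then gives $h_0-\sum\rho_j\leq\sum\rho_j$, which is the lemma.

An element of the intersection lifts to a cycle in each $C_j$. The three lifts have the same constant term, so they are the restrictions of a single $y\in C$. Since $\partial y$ vanishes on the three coordinate axes,
\[\partial y=s_2s_3\,a_1+s_1s_3\,a_2+s_1s_2\,a_3\]
for some $a_j\in C$. Applying $\partial$ gives
\[s_1s_2s_3\,y=s_2s_3\,\partial a_1+s_1s_3\,\partial a_2+s_1s_2\,\partial a_3.\]
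Reducing modulo $s_j$ shows that $\partial a_j=s_jb_j$ for some $b_j\in C$. Hence $y=b_1+b_2+b_3$. The image of $b_j$ in $C_j$ lies in the saturation of the boundaries, which proves the claim.
\end{proof}

\subsection{Removing a component}
Let $K$ be a component of a link $L\subset S^3$ with $l\geq2$, and suppose that $\omega(T_K)=1$. Then $\omega$ also defines coefficients for $L\setminus K$. Set all variables except $U_K$ to zero, and invert $U_K$. Rescaling the generators by their Alexander gradings allows us to put $U_K=1$, which amounts to erasing $w_K$. The resulting diagram presents the exterior of $L\setminus K$ with a ball removed. By Lemma \ref{lm:sphere},
\begin{equation}\label{eq:remove}
\text{the homology over }\kk((U_K))\text{ has dimension }2\dim SFH(L\setminus K;\omega).
\end{equation}
The same holds with $V_K$ in place of $U_K$.

For a nonempty set $I$ of components, let $N_I(L)$ be the minimum of $\dim SFH(L;\omega)$ over all $\kk$ and all $\omega$ with $\omega(T_i)=1$ for $i\notin I$. If $|I|=1$, then $\omega$ is trivial and $N_I(L)=\rk L$. In general $N_I(L)\geq2^lr(L)$.

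\begin{prop}\label{prop:step}
If $K\notin I$, then
\[N_I(L)\geq2N_I(L\setminus K)+\tfrac12N_{I\cup\{K\}}(L).\]
\end{prop}
\begin{proof}
Let $\omega$ realize $N_I(L)$, and choose $b\in I$. Define $\omega_c$, with values in $\kk[[c]]^\times$, by
\[\omega_c(T_K)=1+c,\qquad\omega_c(T_b)=\omega(T_b)(1+c)^{-1},\]
and $\omega_c(T_i)=\omega(T_i)$ for the other tori. Set all basepoint variables except $U_K$ and $V_K$ to zero. By \eqref{eq:curv}, $\partial^2$ is a unit multiple of $c\,U_KV_K$, and we absorb the unit into $c$.

Now apply Lemma \ref{lm:axes}. We have $h_0=N_I(L)$. The $c$-axis gives $\dim SFH(L;\omega_c)\geq N_{I\cup\{K\}}(L)$. By \eqref{eq:remove}, each of the other two axes gives at least $2N_I(L\setminus K)$.
\end{proof}

Taking $|I|=1$ proves Theorem \ref{thm:defect}.

\section{Faces of the link Floer polytope}
Let $X$ be a link manifold and $\xi\in H^1(X;\ZZ)$. Let $F(\xi)$ be the face of $P(X)$ on which $\xi$ is maximal, and let $r(X|\xi)$ be the dimension of the $\xi$-top part of $R(X)$. In particular $r(X|0)=r(X)$.

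If a class $\eta$ is not constant on $F(\xi)$, then for large $n$ the faces $F(n\xi\pm\eta)$ are disjoint subsets of $F(\xi)$. Hence
\begin{equation}\label{eq:split}
r(X|\xi)\geq r(X|n\xi+\eta)+r(X|n\xi-\eta).
\end{equation}
Our lower bounds come from repeating this step. When $\eta$ is constant on $F(\xi)$, Proposition \ref{prop:fill} will supply the missing factor of $2$.

\subsection{Thick polytopes}
Say that a polytope $F$ is \emph{thick along} a vector $m\neq0$ if no linear functional vanishing on $m$ has a unique maximum point on $F$.

\begin{lm}\label{lm:thick}
\leavevmode
\begin{enumerate}
\item If $F$ is thick along $m$, so is the face where a functional vanishing on $m$ is maximal.
\item If $F+[0,f]$ is thick along $m$, and $f$ is not a nonzero multiple of $m$, then $F$ is thick along $m$.
\item If $F$ is thick along $v$ linearly independent vectors, it has at least $2^v$ vertices.
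\end{enumerate}
\end{lm}
\begin{proof}
(1) If $\psi$ has a unique maximum on the face defined by $\xi$, then $n\xi+\psi$ has a unique maximum on $F$ for large $n$.

(2) We may assume $f\ne0$. A functional in $m^\perp$ with a unique maximum on $F$ can be perturbed within $m^\perp$ to be nonzero on $f$. It then has a unique maximum on $F+[0,f]$.

(3) The open normal cone of a vertex misses each of the $v$ hyperplanes $m^\perp$. So it lies in one of the $2^v$ regions that they cut out. The union of these cones is dense.
\end{proof}

\begin{lm}\label{lm:cut}
Let $X$ be the exterior of a nonsplit link $L$. If $L\setminus K$ is split, then $P(X)$ is thick along $\mu_K$.
\end{lm}
\begin{proof}
Suppose that $\xi(\mu_K)=0$ and that $F(\xi)$ is a vertex. After a perturbation, $\xi(\mu_i)\neq0$ for all $i\neq K$. Choose $\omega$ with $\omega(T_K)=1$ and generic for $L\setminus K$. By Theorem \ref{thm:norm}, the $\xi$-top part $H$ of $SFH(L;\omega)$ is nonzero and is supported in two gradings $h$ and $h+\mu_K$.

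Lemma \ref{lm:sphere} gives $SFH(L\setminus K;\omega)=0$. By \eqref{eq:remove}, the complex over $\kk((U_K))$ is acyclic. This complex splits along lines of gradings parallel to $\mu_K$. On the line through $h$, the $U_K$-adic spectral sequence starts from $H$, and the gradings allow no differential other than $U_K\Phi_K$. Hence $\Phi_K:H_{h+\mu_K}\to H_h$ is an isomorphism. Likewise $\Psi_K:H_h\to H_{h+\mu_K}$ is an isomorphism. This contradicts \eqref{eq:cliff}, because $\kappa_K=0$.
\end{proof}

\subsection{Annuli and Dehn filling}
\begin{lm}\label{lm:annulus}
Let $X$ be a link manifold with $l\geq3$. Let $Q\subset X$ be an incompressible annulus joining distinct boundary tori $T$ and $T'$, and write $f$ for its boundary slopes. Let $X'$ be $X$ cut along $Q$, with two sutures of slope $f$ on the new torus. Then $X'$ is a link manifold and
\[R(X)=(1+t^f)\,R(X').\]
Moreover, if $\sigma$ is any slope on $T$ at distance one from $f$, the inclusion of $X'$ in the Dehn filling $X(\sigma)$ is isotopic to a homeomorphism.
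\end{lm}
\begin{proof}
The manifold $X'$ is irreducible because $Q$ is incompressible, and its closed surfaces separate because they separate $X$. A regular neighborhood of $T\cup Q\cup T'$ is the product of a pair of pants with a circle of slope $f$. Filling along $\sigma$ turns this neighborhood into a collar, which gives the last statement.

Suppose that $j\in\{0,1,2\}$ of the tori $T,T'$ have sutures of slope $f$. Let $\Pi$ be the product of $1+t^{\mu_i}$ over the other $l-2$ tori. Since $x([Q])=0$, all of $R(X)$ lies in one level of $[Q]$. So the $[Q]$-top part of \eqref{eq:factor} is $R(X)(1+t^f)^j\,\Pi$.

Decomposing along $Q$ gives $X'$ with $2+2j$ parallel sutures on the new torus. Generic coefficients restrict to generic ones, because $H_2(X')\to H_2(X)$ is injective. So the same top part equals $R(X')(1+t^f)^{j+1}\,\Pi$. Now cancel the common factors.
\end{proof}

\begin{prop}\label{prop:fill}
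Let $X$ be a link manifold with $l\geq3$, and let $T$ be a boundary torus. Suppose that $\xi\neq0$ vanishes on $T$, and that $\eta$ is nonzero on $T$ and constant on $F(\xi)$. Let $f$ be the slope on $T$ with $\eta(f)=0$.

Then there is a slope $\sigma$ at distance one from $f$ such that $X'=X(\sigma)$, with suitable sutures, is a link manifold and
\[r(X|\xi)\geq2\,r(X'|\xi).\]
Moreover, the image of $F(\xi)$ in $H_1(X';\RR)$ is a translate of $F'(\xi)+[0,f]$, where $F'(\xi)$ is the corresponding face of $P(X')$.
\end{prop}
\begin{proof}
\emph{Step 1: a taut surface.} Replace $\xi$ by a large multiple. Since $\eta$ is constant on $F(\xi)$, we then have
\[x(\xi+\eta)+x(\xi-\eta)=x(2\xi).\]
Take taut surfaces $S_\pm$ in the classes $\xi\pm\eta$. Arrange that their boundaries meet minimally and that no double circle bounds a disk in either surface. The points of $\partial S_+\cap\partial S_-$ on one torus all have the same sign, whereas the two ends of a double arc have opposite signs. So each double arc joins distinct tori and is essential in both surfaces. It follows that the oriented sum $\Sigma$ of $S_+$ and $S_-$ has no sphere or disk components, and $-\chi(\Sigma)=x(2\xi)$.

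On a torus where $\xi\neq0$, the curves of $\partial\Sigma$ are coherently oriented, because we took a large multiple. On a torus where $\xi=0$, the curves of $\partial S_+$ and $\partial S_-$ are parallel, equal in number and oppositely oriented. We place these two families in disjoint annuli and join them by nested annuli in a thin collar of the torus.

The closed components of the resulting surface are zero in $H_2(X,\partial X)$. Since the surface is norm minimizing, they are tori. Discarding them leaves a taut surface $S$ in the class $2\xi$, disjoint from $T$.

\emph{Step 2: an annulus.} We claim that there is an annulus that starts on $T$ with slope $f$ and is of one of two kinds:
\begin{enumerate}
\item[(a)] it ends on another boundary torus;
\item[(b)] it ends on $S$, and its interior is disjoint from $S$.
\end{enumerate}
If $S$ contains one of the nested annuli near $T$, the collar contains an annulus of kind (b).

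Otherwise, let $\Sigma_0$ be the union of the components of $\Sigma$ that went into discarded tori. It contains $\Sigma\cap T$ and consists of annuli and tori. It meets no double arc, since double arcs end on tori where $\xi\neq0$. Cut $S_\pm$ along the double curves into patches. The patches in $\Sigma_0$ are then annuli, as the double circles are essential.

Start at a curve of $\partial S_+$ on $T$, and move along $S_+$ through consecutive patches for as long as they lie in $\Sigma_0$. If we come to a patch outside $\Sigma_0$, we have traced an annulus of kind (b). If not, this component of $S_+$ is an annulus, which is of kind (a) because $S_+$ is taut. This proves the claim.

In case (a) the proposition follows from Lemma \ref{lm:annulus}, since $\xi(f)=0$. From now on assume (b), and call the annulus $Q$.

\emph{Step 3: the decomposition.} Let $W$ be a regular neighborhood of $S\cup Q\cup T$ on the side of $S$ containing $Q$. It is $S\times[0,1]$ with a neighborhood of a curve $\gamma\times\{\frac12\}$ removed, and $f$ is the framing given by the level surface. The surface $S\times\{0,1\}$, with parallel orientations, is taut and represents $4\xi$. It decomposes $X$ into $W$ and a taut sutured manifold $X^\circ$.

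The slopes at distance one from $f$ span $H_1(T;\FF)$, which does not map to zero in $H_1(X;\FF)$. Choose such a slope $\sigma$ that is nonzero in $H_1(X;\FF)$. Then $X'=X(\sigma)$ satisfies the separation condition. Filling along $\sigma$ turns $W$ into a product, so $X'$ decomposes into a product and $X^\circ$. Hence $X'$ is taut \cite[Lemma 3.5]{G83}, and so it is a link manifold.

Let $\omega$ be generic on $X$. Choose a torus $T_b$ that meets the component of $S$ containing $\gamma$. Define $\omega'$ on $X'$ by $\omega'(T_b)=\omega(T_b)\,\omega(T)$, keeping the values on the other tori. A closed connected surface in $X^\circ$ separates $X$ and has $T$ and $T_b$ on the same side. Therefore $\omega$ and $\omega'$ agree on $H_2(X^\circ)$. By Theorem \ref{thm:dec}, the $\xi$-top parts of $SFH(X;\omega)$ and $SFH(X';\omega')$ are, respectively,
\begin{equation}\label{eq:tops}
SFH(W;\omega)\otimes SFH(X^\circ;\omega)\qquad\text{and}\qquad SFH(X^\circ;\omega).
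\end{equation}

Next we simplify $W$. If $\gamma$ bounds a subsurface of $S$, that subsurface has positive genus, and we cut $W$ along the product annulus over a nonseparating curve in it. Now $\gamma$ is nonzero in homology, and we cut along the product annuli over the two boundary curves of a neighborhood of $\gamma$. None of these cuts changes $SFH$. What remains is a product together with a copy of $T^2\times[0,1]$, whose sutures have slopes $f$ and $\mu_T$. The latter is a link manifold with vanishing norm. Thus $\dim SFH(W;\omega)\geq4$, and its support has convex hull $[0,f]+[0,\mu_T]$.

Let $e$ be the number of boundary tori of $X$ with $\xi(\mu_i)=0$; one of them is $T$. By \eqref{eq:factor}, \eqref{eq:tops} and the minimality of generic coefficients,
\[2^e\,r(X|\xi)\geq4\cdot2^{e-1}\,r(X'|\xi).\]
Finally, take convex hulls of supports in \eqref{eq:tops}, apply Theorem \ref{thm:norm}, and cancel the segments $[0,\mu_i]$. This gives the statement about $F(\xi)$.
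\end{proof}

Since $\eta(\sigma)\neq0$, the map $H_1(X;\RR)\to H_1(X';\RR)$ restricts to an isomorphism on $\ker\eta$. Linear relations among vectors of $\ker\eta$ are therefore unchanged by the filling. Also $F(\xi)$ lies in a translate of $\ker\eta$. So Lemma \ref{lm:thick}(2) gives the following.
\begin{itemize}
\item[$(*)$] If $F(\xi)$ is thick along $m\in\ker\eta$, and $f$ is not a nonzero multiple of $m$ in $H_1(X;\RR)$, then $F'(\xi)$ is thick along $m$.
\end{itemize}

\subsection{Lower bounds for faces}
\begin{prop}\label{prop:count}
Let $X$ be a link manifold. Let $m_1,\dots,m_v$ be linearly independent rational vectors spanning a subspace $E\subset H_1(X;\RR)$, and let $T_1,\dots,T_k$ be boundary tori, with $k\leq l-2$. Suppose that for $1\le j\le k$,
\[\Lambda_j\not\subset\Lambda_{j+1}+\dots+\Lambda_k+E,\]
and that $\Lambda_j$ contains none of the $m_i$. Let $\xi$ vanish on $\Lambda_1+\dots+\Lambda_k+E$, with $\xi\neq0$ if $k>0$. If $F(\xi)$ is thick along every $m_i$, then $r(X|\xi)\geq2^{k+v}$.
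\end{prop}
\begin{proof}
We induct on $k$. The case $k=0$ is Lemma \ref{lm:thick}(3). For $k>0$, choose $\eta$ that is nonzero on $\Lambda_1$ and vanishes on $\Lambda_2+\dots+\Lambda_k+E$.

If $\eta$ is not constant on $F(\xi)$, then by Lemma \ref{lm:thick}(1) the induction hypothesis applies to $n\xi\pm\eta$ and $T_2,\dots,T_k$. We conclude by \eqref{eq:split}.

If $\eta$ is constant on $F(\xi)$, apply Proposition \ref{prop:fill} to $T_1$. Since $f\in\Lambda_1$, it is not a nonzero multiple of any $m_i$. By $(*)$, the induction hypothesis applies to $X'$, $\xi$ and $T_2,\dots,T_k$.
\end{proof}

Sequences of tori as in this proposition can be chosen \emph{greedily}. Start from $E$, and choose $T_k,T_{k-1},\dots$ so that each enlarges the span. Each choice raises the dimension by one or two.

We must also deal with the case $m_i\in\Lambda_j$. Suppose that $m$ is a slope on a torus $T_b$, that $m$ is nonzero in $H_1(X;\RR)$, and that $m\in\Lambda_a$ with $a\neq b$. Then some slope $f$ on $T_a$ is a nonzero multiple of $m$ in $H_1(X;\RR)$. This relation is the boundary of a class $\eta\in H_2(X,\partial X)=H^1(X)$. The class $\eta$ is nonzero on $T_a$, vanishes on $f$ and $m$, and vanishes on every boundary torus other than $T_a$ and $T_b$. We call $\eta$ a \emph{connecting class}.

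\begin{prop}\label{prop:count2}
Let $A$, $B_0$ and $B_1$ be disjoint sets of boundary tori of a link manifold $X$, with at least two tori outside $A\cup B_0$. For $b\in B=B_0\cup B_1$ let $m_b$ be a slope on $T_b$, and suppose that these slopes are linearly independent in $H_1(X;\RR)$. Let $\xi\neq0$ vanish on the tori in $A\cup B_0$ and on every $m_b$. If $F(\xi)$ is thick along every $m_b$, then
\[r(X|\xi)\geq2^{\,w},\qquad w=|B_0|+\tfrac12\bigl(|A|+|B_1|\bigr).\]
\end{prop}
\begin{proof}
We induct on $2w$. Let $E$ be the span of the $m_b$.

Suppose first that no $m_b$ lies in a $\Lambda_a$ with $a\in A$. Consider the map
\[\bigoplus_{a\in A}H_1(T_a;\RR)\oplus\bigoplus_{b\in B}\RR m_b\longrightarrow H_1(X;\RR).\]
Its kernel projects injectively onto an isotropic subspace of $\bigoplus_{a\in A}H_1(T_a;\RR)$, so has dimension at most $|A|$. Its image therefore has dimension at least $|A|+\dim E$. A greedy choice within $A$ gives $k\geq|A|/2$ tori. Proposition \ref{prop:count} then yields $r(X|\xi)\geq2^{|B|+|A|/2}\geq2^w$.

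Otherwise $m_b\in\Lambda_a$ for some $a\in A$ and $b\in B$. Let $\eta$ be a connecting class.

If $\eta$ is not constant on $F(\xi)$, remove $a$ from $A$, and move $b$ to $B_1$ if it was in $B_0$. This lowers $w$ by $\frac12$ or $1$. The hypotheses hold for $n\xi\pm\eta$, and we conclude by \eqref{eq:split}.

If $\eta$ is constant on $F(\xi)$, fill $T_a$ as in Proposition \ref{prop:fill}. Remove $a$ from $A$ and $b$ from $B$, and add $b$ to $A$ if it was in $B_0$. This lowers $w$ by exactly $1$. Since $f$ is a multiple of $m_b$, it is not a nonzero multiple of any other $m_{b'}$. By $(*)$ the hypotheses hold for $X'$ and $\xi$, so $r(X|\xi)\geq2\cdot2^{w-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $B$ be the set of the $v$ components whose removal splits $L$, and let $E$ be the span of their meridians. By Lemmas \ref{lm:cut} and \ref{lm:thick}(1), $F(\xi)$ is thick along these meridians whenever $\xi$ vanishes on $E$. Put $s=l-v$. We must show that $r(L)\geq2^{v+s/2-1}$.

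Suppose that $\mu_b\in\Lambda_a$ for some $b\in B$ and $a\notin B$. Let $\xi$ be a connecting class. Apply Proposition \ref{prop:count2} with $B_1=\{b\}$, with $B_0=B\setminus\{b\}$, and with $A$ the set of the $s-1$ components outside $B\cup\{a\}$. Here $w=v-1+s/2$, as required.

Otherwise, choose tori outside $B$ greedily, and stop as soon as their span modulo $E$ has dimension at least $s-2$. This is possible because their meridians span the $s$-dimensional space $H_1(X;\RR)/E$. The number $k$ of chosen tori satisfies $s/2-1\leq k\leq l-2$. If $k>0$, the span modulo $E$ has dimension at most $s-1$, so some $\xi\neq0$ vanishes on the chosen tori and on $E$. If $k=0$, take $\xi=0$. Proposition \ref{prop:count} gives $r(L)\geq2^{k+v}$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:sharp}}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\theta=1+1/\sqrt2$, so that $\sqrt2<\theta<2$. Let $L$ be nonsplit with $l\geq2$, and let $I$ be a set of $p\geq1$ components. Put $u=l-p$. We prove by induction on $u$ that
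\begin{equation}\label{eq:ind}
N_I(L)\geq2^l\,(\sqrt2)^{p-1}\,\theta^{u-1}.
\end{equation}
The case $p=1$ is the theorem, since $2^l\theta^{l-2}=4(2+\sqrt2)^{l-2}$.

If $l=2$, the right side of \eqref{eq:ind} is at most $4$, while $N_I(L)\geq4r(L)\geq4$. So let $l\geq3$.

Suppose that $L\setminus K$ is split for every $K\notin I$. This includes the case $u=0$. Theorem \ref{thm:generic} applies with $v\geq u$, and gives
\[N_I(L)\geq2^lr(L)\geq2^l\,(\sqrt2)^{p-2}\,2^u.\]
This implies \eqref{eq:ind}, because $2^u\geq\theta^u\geq\sqrt2\,\theta^{u-1}$.

Otherwise, choose $K\notin I$ with $L\setminus K$ nonsplit. The induction hypothesis applies to both terms in Proposition \ref{prop:step}, so
\[N_I(L)\geq2\cdot2^{l-1}(\sqrt2)^{p-1}\theta^{u-2}+\tfrac12\cdot2^l(\sqrt2)^{p}\,\theta^{u-2}=2^l(\sqrt2)^{p-1}\theta^{u-1}.\qedhere\]
\end{proof}

\begin{prop}\label{prop:six}
If $X$ is a link manifold with $l\leq6$, then $r(X)\geq2^{l-2}$.
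\end{prop}
\begin{proof}
We induct on $l$; the case $l=2$ is clear. If an incompressible annulus joins two distinct boundary tori, then Lemma \ref{lm:annulus} gives $r(X)=2r(X')$, and we are done.

Otherwise no nonzero class has norm zero, since its taut representative would consist of such annuli. So $P(X)$ is a centrally symmetric polytope of dimension $l$, and it has at least $2l$ vertices. This settles $l\leq5$, where $2l>2^{l-2}$.

For $l=6$, choose tori greedily until their span $\Lambda$ has dimension at least $3$. This uses two or three tori, and $\dim\Lambda\leq4$. The image of $P(X)$ in $H_1(X;\RR)/\Lambda$ is centrally symmetric and has dimension at least $2$, so it has at least four vertices. Their preimages are disjoint faces $F(\xi)$, with $\xi\neq0$ vanishing on $\Lambda$. Each has $r(X|\xi)\geq4$ by Proposition \ref{prop:count}, applied with $v=0$. Hence $r(X)\geq16$.
\end{proof}

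\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Since $\rk L\geq2^lr(L)$, the bound $\rk L\geq4^{l-1}$ follows whenever $r(L)\geq2^{l-2}$. For $l\leq6$ this is Proposition \ref{prop:six}. The Hopf link has rank $4$ and rank is multiplicative under connected sum \cite{OS08a}, so the bound is attained.

If all linking numbers equal $n$, then $\Lambda_j$ is spanned by $\mu_j$ and $n(\mu_1+\dots+\mu_l)$. Let $\xi$ take the values $1,-1,0,\dots,0$ on the meridians. Proposition \ref{prop:count}, applied to $T_3,\dots,T_l$ with $v=0$, gives $r(L)\geq2^{l-2}$.
\end{proof}

\section{Equality in the rank bound}
\begin{proof}[Proof of Corollary \ref{cor:chain}]
The connected sum of two Hopf links has rank $16$. Conversely, let $L$ be nonsplit with $l=3$ and $\rk L=16$, and let $X$ be its exterior. Then $r(L)=2$. By Theorem \ref{thm:defect}, every two-component sublink has rank at most $4$. So each is an unlink or a Hopf link \cite{Ni,Kim}.

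Since $r(L)<6$, the proof of Proposition \ref{prop:six} gives an incompressible annulus joining two boundary tori. Cutting along it produces a link manifold $X'$ with $r(X')=1$. The polytope $P(X')$ is a point, so an incompressible annulus joins the two boundary tori of $X'$. Cut along this annulus as well, to obtain an irreducible manifold $X''$ with one boundary torus, two sutures and $H_2(X'')=0$. The computation in Lemma \ref{lm:annulus} gives $\dim SFH(X'')=r(X')=1$. Hence $X''$ is a product sutured manifold \cite[Theorem 9.7]{J08}. It follows that $X'=T^2\times[0,1]$, and that $X$ is the product of a pair of pants with a circle.

By \cite{BM}, either $L$ is the connected sum of two Hopf links, or it consists of three fibers of a Seifert fibration of $S^3$. In the second case $L$ contains every exceptional fiber. If there were an exceptional fiber, two components of $L$ would have linking number greater than one in absolute value. So $L$ consists of three fibers of a Hopf fibration. But this link, $T(3,\pm3)$, has rank $18$ \cite{GH}.
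\end{proof}

A positive answer to the following question would give $\rk L\geq4^{l-1}$ for all nonsplit links.

\begin{question}
Does every link manifold with $l$ boundary tori satisfy $r(X)\geq2^{l-2}$?
\end{question}

By Lemma \ref{lm:annulus}, it suffices to treat manifolds with nondegenerate Thurston norm. In the first open case, $l=7$, the argument of Proposition \ref{prop:six} gives $r(X)\geq24$, whereas $32$ is needed.

\end{document}
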